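\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem*{mthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\F}{\mathbb F}\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}\newcommand{\G}{\mathbb G}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}\newcommand{\cB}{\mathcal B}
\newcommand{\Spec}{\operatorname{Spec}}\newcommand{\Th}{\operatorname{Th}}

\begin{document}

\title[A relative Nash-Tognoli theorem over $\Z$]{A relative Nash-Tognoli theorem over $\Z$ and models with everywhere good reduction}
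\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every closed smooth manifold $M$ of positive dimension is the real locus of a flat projective scheme over $\Z$ each of whose geometric fibres is smooth or has a single ordinary double point. Double points cannot always be avoided over $\Z$. However, over the ring of integers of a suitable totally real field there is a \emph{smooth} projective scheme all of whose real loci are diffeomorphic to $M$. Both results hold for manifolds with submanifolds in general position, and over any number field with a different manifold prescribed at each real place. The only obstruction is cobordism. In particular, we determine which manifolds are the real loci of Galois conjugate smooth projective varieties.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{General introduction}
By the work of Nash \cite{Nas52} and Tognoli \cite{Tog73}, every closed smooth manifold is diffeomorphic to a nonsingular real algebraic set. Akbulut and King \cite{AK81a} showed that finitely many submanifolds in general position can be made algebraic at the same time. Recently Banecki \cite{Ban} obtained algebraic models in the smallest possible number of variables.

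A second line of research asks for simple coefficients. Parusi\'nski and Rond \cite{PR20} proved that algebraic numbers suffice for the topological type of any algebraic set. Following an idea of Ballico and Tognoli \cite{BT92}, and using the foundations laid in \cite{FG}, Ghiloni and Savi \cite{GS} gave every closed manifold a model over $\Q$. Savi \cite{Sav} extended this to manifolds with submanifolds in general position.

\subsection*{The $\Z$-algebraicity problem}
One motivation given in \cite{Sav} for models over $\Q$ is that they can be reduced modulo primes. Clearing denominators, however, leaves a finite set of primes at which nothing is known about the reduction, and the constructions of \cite{GS,Sav} do not control this set. This suggests the following question.

\medskip
\noindent\textsc{$\Z$-algebraicity problem.} \textit{How good can the reductions of an algebraic model of a closed manifold be, at all primes simultaneously? Over a number field, which manifolds can be prescribed at the different real places?}
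\medskip

Both parts meet obstructions. The theorem of Abrashkin and Fontaine \cite{Abr90,Fon93} implies that even the $2$-sphere is not the real locus of a smooth projective $\Z$-scheme (Proposition \ref{prop:sphere}). Conjugate varieties need not be homeomorphic \cite{Ser64}, but their real loci are cobordant, by a theorem of Borel and Haefliger \cite{BH61}.

The standard existence theorems do not settle the problem. Poonen's Bertini theorem \cite{Poo04} treats one finite field at a time, and his version over $\Z$ is conditional. The arithmetic Bertini theorems of Charles \cite{Cha} and Wang \cite{Wan} give irreducibility, and regularity over primes of bounded size, respectively. The theorem of Moret-Bailly \cite{MB89} on integral points requires one place to be left free, whereas we impose a condition at every place of $\Q$.

\subsection*{Further developments and open problems}
We do not treat singular algebraic sets, and we do not estimate embedding dimensions. Two arithmetic questions are left open. We do not know which manifolds are real loci of smooth projective schemes over $\Z$ itself. Nor do we know whether the degree of the field $F$ below can be bounded in terms of the dimension.

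\subsection*{Structure of the paper \& Main Theorem}
Section \ref{sec:1} reviews the cobordism theory we need. In Section \ref{sec:2} we realize manifolds and their submanifolds as real complete intersections in a smooth projective $\Z$-scheme. This proof of the relative Nash-Tognoli theorem uses no Nash functions, and it produces a linear family of models defined over $\Z$. In Section \ref{sec:3} we enlarge the family so that it has a smooth member over every prime field. Section \ref{sec:4} selects the required members and proves the following theorem.

A \emph{configuration} is a manifold, or a smooth scheme, with finitely many submanifolds in general position. Its \emph{strata} are the ambient space and the intersections of the submanifolds (Definition \ref{def:conf}).

\begin{mthm}
Let $K$ be a number field with at least one real place, and let $\cO_K$ be its ring of integers. For each real place $v$ let $M^v_\bullet=(M^v;M^v_1,\dots,M^v_\ell)$ be a closed configuration of dimension $d\geq1$ and codimensions $c_1,\dots,c_\ell$. Assume that the $M^v$ are not all empty. The following are equivalent.
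\begin{enumerate}[label=\emph{(\roman*)}]
\item The configurations $M^v_\bullet$ are mutually cobordant.
\item There is a smooth projective configuration $X_\bullet$ over $K$ such that $X_\bullet(K_v)$ is diffeomorphic to $M^v_\bullet$ for every $v$.
\item For every finite set $S$ of primes of $K$, there are a flat projective $\cO_K$-scheme $\cX$ with geometrically connected fibres and closed subschemes $\cX_1,\dots,\cX_\ell$ with these properties. The generic fibre is as in \emph{(ii)}. The fibres over $S$ are smooth configurations. Every geometric fibre is a smooth configuration, except that one of its strata may have one ordinary double point.
\item There are a finite extension $F|K$ in which all real places split completely, and a smooth projective configuration $\cX_\bullet$ over $\cO_F$, such that $\cX$ has geometrically connected fibres and $\cX_\bullet(F_w)$ is diffeomorphic to $M^v_\bullet$ whenever $w|v$.
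\end{enumerate}
\end{mthm}

For $K=\Q$ condition (i) is empty. Then (ii) is the existence of relative models over $\Q$ proved in \cite{Sav}, (iii) gives models over $\Z$, and (iv) gives models with everywhere good reduction over a totally real field. It follows that every closed manifold of positive dimension is the real locus of a regular arithmetic variety (Corollary \ref{cor:regular}). Taking $K=\Q(\sqrt2)$, any two cobordant closed manifolds of positive dimension are the real loci of a pair of conjugate varieties.

\section{Review on configurations and cobordism}\label{sec:1}

\subsection{Configurations}
Homology and cohomology have coefficients in $\Z/2\Z$ unless stated otherwise, and bordism is unoriented. Fix $d\geq1$, $\ell\geq0$ and $c_1,\dots,c_\ell\geq1$. For $\alpha\subset\{1,\dots,\ell\}$ put $c_\alpha:=\sum_{i\in\alpha}c_i$.

\begin{definition}\label{def:conf}
A \emph{smooth configuration} of dimension $n$ over a base scheme is a scheme $X$ with closed subschemes $X_1,\dots,X_\ell$ such that each \emph{stratum} $X_\alpha:=\bigcap_{i\in\alpha}X_i$, including $X_\varnothing:=X$, is empty or smooth of pure relative dimension $n-c_\alpha$. A \emph{closed configuration} is a closed $\mathcal C^\infty$ manifold with closed submanifolds of codimensions $c_i$ in general position. Two closed configurations are \emph{cobordant} if their disjoint union bounds a compact manifold with neat submanifolds in general position.
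\end{definition}

We use Ehresmann's theorem for configurations without comment: in a proper family which is submersive on all strata, the diffeomorphism type is locally constant.

Let $\Gamma_i$ be the Grassmannian of $c_i$-planes in $\R^{c_i+d+2}$, let $\gamma_i$ be its tautological bundle, and let $\Th(\gamma_i)$ be the Thom space. A closed configuration $M_\bullet$ of dimension $d$ has a Pontryagin-Thom map $M\to\prod_i\Th(\gamma_i)$. Two configurations are cobordant if and only if these maps are bordant. By \cite[\S17]{CF64} and the Thom isomorphism, the bordism class is determined by the values on the classes $[M_\alpha]$ of the monomials in the Stiefel-Whitney classes of $TM$ and of the normal bundles of the $M_i$, $i\in\alpha$.

\begin{lemma}\label{lem:necessary}
The real loci of a smooth projective configuration over a number field, at its various real places, are cobordant.
\end{lemma}

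\begin{proof}
The real cycle class map of \cite{BH61} is multiplicative and sends Chern classes to Stiefel-Whitney classes. So each of the above numbers is congruent modulo $2$ to the corresponding Chern number of a stratum. This is the degree of a zero-cycle over the number field, and does not depend on the place.
\end{proof}

This proves (ii)$\Rightarrow$(i) and (iv)$\Rightarrow$(i) in the Main Theorem, and (iii)$\Rightarrow$(ii) is trivial.

\subsection{$\Z$-Algebraic homology}
A \emph{$\Z$-manifold} is a smooth projective $\Z$-scheme of pure relative dimension. We call it \emph{irreducible} if its geometric fibres are irreducible. The next definition, and the use of Bott-Samelson varieties to verify it, follow \cite{GS,Sav}, with $\Z$ in place of $\Q$.

\begin{definition}
A $\Z$-manifold $B$ has \emph{$\Z$-algebraic homology} if $H_*(B(\R))$ is spanned by the images of the classes $[Y(\R)]$ under morphisms $Y\to B$ from $\Z$-manifolds.
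\end{definition}

This property passes to products. The bordism ring is generated by the real loci of projective spaces and Milnor hypersurfaces \cite{Mil65}, which are $\Z$-manifolds. Moreover, maps whose fundamental classes span the homology of a finite complex generate its bordism module \cite[\S17]{CF64}. Hence, if $B$ has $\Z$-algebraic homology, every bordism class of $B(\R)$ is represented by a morphism from a $\Z$-manifold.

\begin{lemma}\label{lem:flags}
Let $E$ be a $\mathrm{GL}_q$-equivariant vector bundle on a Grassmannian of quotients of $\Z^q$. Every partial flag bundle $B$ of $E$ has $\Z$-algebraic homology.
\end{lemma}

\begin{proof}
Suppose first that $B_0$ has $\Z$-algebraic homology and that a bundle $E_0$ on $B_0$ has a complete flag of subbundles. For each morphism $Y\to B_0$ from a $\Z$-manifold and each permutation, the relative Bott-Samelson construction gives a tower of $\PP^1$-bundles over $Y$ mapping to the complete flag bundle $\mathrm{Fl}(E_0)$. In each real fibre these towers represent the Schubert basis. By the Leray-Hirsch theorem, $\mathrm{Fl}(E_0)$ has $\Z$-algebraic homology.

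In particular, this holds for $\mathrm{Fl}(\Z^q)$. The pull-back $E'$ of $E$ to $\mathrm{Fl}(\Z^q)$ is associated with a representation of the Borel subgroup on a free $\Z$-module. Ordering the weights gives a complete flag of subbundles of $E'$. So $\mathrm{Fl}(E')$ has $\Z$-algebraic homology. Finally $\mathrm{Fl}(E')\to B$ is a tower of projective bundles, so it is surjective on the homology of real loci.
\end{proof}

\section{Configurations as complete intersections}\label{sec:2}

\subsection{A Grassmannian with universal tangent bundle}
Let $\G_n$ be the Grassmannian of rank $n$ quotients of $\Z^{2n+1}$, and let $Q$ be its universal quotient bundle. Let $W$ be a compact manifold, possibly with boundary, and let $\eta\in KO(W)$ have virtual rank zero. Since $\eta$ is nilpotent, the series $x(\eta):=\eta+\eta^2+2\eta^3+\cdots$ solving $x-x^2=\eta$ is a finite sum. We say that $g:W\to\G_n(\R)$ is \emph{adapted to $\eta$} if $[g^*Q]=n+x(\eta)$.

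\begin{lemma}\label{lem:adapted}
\begin{enumerate}[label=\emph{(\alph*)}]
\item If $g$ is adapted to $\eta$, then $[g^*T\G_n]=n(n+1)+\eta$.
\item If $n>\dim W$, adapted maps exist. Every adapted map on a union of boundary components extends to an adapted map on $W$.
\item Let $Y$ be a $\Z$-manifold, and let $\eta\in KO(Y(\R))$ be the difference of the classes of two algebraic vector bundles on $Y$ of the same constant rank. For all large $n$ there is a closed immersion $Y\to\G_n$ which is adapted to $\eta$ on $Y(\R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Real vector bundles are self-dual. Hence $[g^*T\G_n]=(n+1-x)(n+x)=n(n+1)+x-x^2$, where $x=x(\eta)$.

(b) Since $n>\dim W$, the class $n+x(\eta)$ is represented by a rank $n$ bundle. This bundle is unique up to isomorphism, both on $W$ and on its boundary. Non-surjective maps $\R^{2n+1}\to\R^n$ have codimension $n+2$. So a surjection from the trivial bundle, given on boundary components, extends to $W$.

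(c) Let $A$ be very ample on $Y$. Twisting by $A^{2j}$ makes a bundle globally generated and does not change its class in $KO(Y(\R))$. If $E$ is a quotient of $\cO^b$, then the dual of the kernel is globally generated and has class $b-[E]$ there. So, modulo integers, $x(\eta)$ is the class of a globally generated bundle $E$ of constant rank. Let $n$ be large, and choose $j$ so that $E\oplus A^2\oplus\cO^j$ has rank $n$. Generators of the three summands, padded with zeros, give a surjection onto this bundle from $\cO^{2n+1}$. The resulting morphism to $\G_n$ is adapted, and it is a closed immersion if the generators of $A^2$ define one.
\end{proof}

\subsection{A smooth model over $\Z$ of the Thom space}
This subsection is needed only when $\ell>0$.

\begin{proposition}\label{prop:thom}
Let $\gamma$ be the total space of a vector bundle of rank $c\geq1$ on a closed manifold $\Gamma\subset\gamma$. There are irreducible $\Z$-manifolds $T_1\subset T$, with $T_1$ of codimension $c$, and a $\mathcal C^\infty$ map $\theta:\gamma\to T(\R)$ such that:
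\begin{enumerate}[label=\emph{(\alph*)}]
\item $\theta$ is constant outside a compact set, is transverse to $T_1(\R)$, and $\theta^{-1}(T_1(\R))=\Gamma$;
\item up to homotopy, $\theta|_\Gamma:\Gamma\to T_1(\R)$ factors through a morphism $B\to T_1$, where $B$ has $\Z$-algebraic homology.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $n>\dim\gamma$. Embed $\G_n$ equivariantly in some $\PP^N$ by the quadratic monomials in the Pl\"ucker coordinates. Let $\nu_0$ be the normal bundle. Its rank $b_0$ exceeds $n$, and $\G_n(\R)$ lies in an affine chart $\R^N$.

By descending induction on $b=b_0,\dots,c$, we construct irreducible $\Z$-manifolds $T_1\subset T$, with normal bundle $\nu$ of rank $b$, and a map $\theta$ with these properties:
\begin{enumerate}
\item $\theta$ is constant outside a compact set and $\theta^{-1}(T_1(\R))=\Gamma$. Along $\Gamma$, the differential of $\theta$ identifies $\gamma$ with the first summand of a splitting $\theta^*\nu\cong\gamma\oplus\R^{b-c}$.
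\item Up to homotopy, $\theta|_\Gamma$ factors through a morphism $\iota:B\to T_1$. Here $B$ is a partial flag bundle of $\nu_0$, and $\iota^*\nu$ is the smallest tautological subbundle twisted by a line bundle.
\end{enumerate}
The case $b=c$ proves the proposition, by Lemma \ref{lem:flags}.

For $b=b_0$ take $T:=\PP^N$ and $T_1=B:=\G_n$. Let $g:\Gamma\to\G_n(\R)$ be adapted to $c-[\gamma]$. Then $g^*\nu_0$ is stably isomorphic to $\gamma$, so $g^*\nu_0\cong\gamma\oplus\R^{b_0-c}$. This defines $\theta$ near $\Gamma$, through a tubular neighborhood of $\G_n(\R)$. Extend $\theta$ to a map into $\R^N$ which is constant at infinity. Since $b_0>\dim\gamma$, a general extension meets $\G_n(\R)$ only along $\Gamma$.

Now let $b>c$. Choose a line bundle $A$ on $T$ and sections $s_1,\dots,s_q$ generating $\mathcal I_{T_1}\otimes A^2$. Define
\[
T^0:=\Big\{(x,[a_0:\dots:a_q])\in T\times\PP^q\ \Big|\ \sum_{j=1}^qa_js_j(x)=0\Big\}.
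\]
Over $T\setminus T_1$ this is a projective bundle. It contains $T_1\times\PP^q$ in codimension $b-1\geq1$, so its geometric fibres are irreducible. Let $C\subset T_1\times\PP^q$ be the projective subbundle on which the conormal vector $\sum a_jds_j$ vanishes.

If $u_1,\dots,u_b$ are local equations of $T_1$, the equation of $T^0$ reads $\sum w_iu_i=0$, where the $w_i$ are independent linear forms in the $a_j$. Here $C=\{u=w=0\}$. Thus $T^0$ is smooth off $C$, and transversally to $C$ it is the cone over a smooth split quadric. Therefore the blow-up $T'$ of $T^0$ along $C$ is an irreducible $\Z$-manifold. So is the strict transform $T_1'$ of $T_1\times\PP^q$. The latter maps to the bundle $\PP(\nu^*)$ of hyperplanes of $\nu$. By the local equation, its normal bundle $\nu'$ is the tautological hyperplane twisted by a line bundle. The part of $T_1'$ over $T_1\times\{[1:0:\dots:0]\}$ is a section $\sigma:\PP(\nu^*)\to T_1'$.

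Trivialize $A^2$ on $T(\R)$, and let $\lambda$ be the last coordinate on $\theta^*\nu\cong\gamma\oplus\R^{b-c}$. Choose compactly supported functions $a_1,\dots,a_q$ on $\gamma$ with $\sum a_jds_j=\lambda$ along $\Gamma$. As $\lambda$ kills the summand $\gamma$, the function $\sum a_j\cdot(s_j\circ\theta)$ vanishes to second order along $\Gamma$. By (1), the $s_j\circ\theta$ generate the ideal of $\mathcal C^\infty$ functions vanishing on $\Gamma$. So we can correct the $a_j$ by compactly supported functions vanishing on $\Gamma$ to get $\sum a_j\cdot(s_j\circ\theta)=0$.

The map $\theta':=(\theta,[1:a_1:\dots:a_q])$ then takes values in $(T^0\setminus C)(\R)\subset T'(\R)$. It satisfies (1), because $\theta'^*\nu'=\ker\lambda$ along $\Gamma$. Replacing $a_j$ by $ta_j$ and letting $t\to0$ gives a homotopy in $T_1'(\R)$ from $\theta'|_\Gamma$ to $\sigma\circ\ker\lambda$. By homotopy lifting, the map $\ker\lambda:\Gamma\to\PP(\nu^*)(\R)$ factors up to homotopy through $B':=B\times_{T_1}\PP(\nu^*)$. This gives (2).
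\end{proof}

\subsection{The universal configuration}
The next lemma is classical; compare \cite{AK81b}.

\begin{lemma}\label{lem:framed}
Let $W$ be a compact submanifold with boundary of a manifold $P$, with trivial normal bundle of rank $r-1$. Then $\partial W$ is the transverse zero set of a $\mathcal C^\infty$ map $P\to\R^r$.
\end{lemma}

\begin{proof}
Add an open collar to $W$ to obtain $W^+$, and identify a neighborhood of $W$ with $W^+\times\R^{r-1}$. Let $z$ be the second projection. Choose $\tau:W^+\to\R$ with regular value $0$ such that $W=\{\tau\leq0\}$. Let $\chi$ be a $[0,1]$-valued function with compact support in this neighborhood and equal to $1$ near $W$. Outside $W$, the map $(\tau,z)$ avoids the ray $\R_{\leq0}\times\{0\}$. Hence $\chi\cdot(\tau,z)+(1-\chi)\cdot(1,0)$ vanishes exactly on $\partial W$, and does so transversally.
\end{proof}

A section of a vector bundle on a configuration is \emph{transverse along $\alpha$} if its restriction to the stratum $\alpha$ is transverse to zero. It is \emph{transverse} if this holds for all $\alpha$. Its zero set is then a configuration.

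\begin{theorem}\label{thm:universal}
Let $M^v_\bullet$ be finitely many mutually cobordant closed configurations of dimension $d$, not all empty. There are an integer $r\geq1$ and a smooth projective configuration $\cP_\bullet\subset\PP^N_\Z$ of dimension $d+r$ such that:
\begin{enumerate}[label=\emph{(\alph*)}]
\item each $M^v_\bullet$ is diffeomorphic to the zero set of a transverse $\mathcal C^\infty$ section $\phi^v$ of $\cO(1)^{\oplus r}$ on $\cP_\bullet(\R)$;
\item $\cP_\alpha$ is irreducible if some $M^v_\alpha$ is nonempty, and is empty otherwise.
\end{enumerate}
\end{theorem}

As in \cite{Tog73}, we first add an algebraic representative $Y$ of the cobordism class. We then remove it by a blow-up, in the spirit of the linkage arguments of \cite{Ben24}. For $\ell=0$, the scheme $\cP$ is simply the blow-up of $\G_n$ along $Y$.

\begin{proof}
Apply Proposition \ref{prop:thom} to each $\gamma_i$, obtaining $B^i\to T^i_1\subset T^i$ and $\theta_i$. Put $T:=\prod_iT^i$. Composing the Pontryagin-Thom maps with the $\theta_i$ gives mutually bordant maps $M^v\to T(\R)$. Their $i$-th components are transverse to $T^i_1(\R)$, with inverse images $M^v_i$.

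The zero section $\Gamma_i\to\Th(\gamma_i)$ is surjective on homology in degrees $\leq d$, because multiplication by $w_{c_i}$ is injective in that range. So the common bordism class comes from $\prod\Gamma_i$, hence from $\prod B^i(\R)$. It is therefore represented by a morphism $Y\to\prod T^i_1$, where $Y$ is a $\Z$-manifold of dimension $d$. Choose bordisms $\psi^v:W^v\to T(\R)$ with $\partial W^v=M^v\sqcup Y(\R)$.

Let $\eta^v$ be the class $[TW^v]-[(\psi^v)^*TT]$ minus its virtual rank. Its restriction to $Y(\R)$ does not depend on $v$ and is as in Lemma \ref{lem:adapted}(c). Choose $n\geq d+2$ and an adapted closed immersion $Y\to\G_n$. Extend it to adapted maps $W^v\to\G_n(\R)$. Since $n(n+1)>2d+2$, we may take them to be embeddings.

Put $P:=\G_n\times T$, and let $P_i$ be the inverse image of $T^i_1$. Then $P_\bullet$ is a smooth configuration with irreducible strata, and $Y$ is a closed subscheme of its smallest stratum. Each $W^v$ is embedded in $P(\R)$, and $M^v$ meets every $P_\alpha(\R)$ transversally in $M^v_\alpha$. By Lemma \ref{lem:adapted}(a), the normal bundle of $W^v$ is stably trivial. Its rank exceeds $d+1$, so it is trivial. Put $r:=\dim P_\Q-d$. Lemma \ref{lem:framed} gives a map $\varphi^v:P(\R)\to\R^r$ with transverse zero set $M^v\sqcup Y(\R)$.

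Blow up $Y$, and let $E$ be the exceptional divisor. In \'etale local coordinates, $Y$ and the $P_i$ are coordinate subspaces. So the strict transforms of the $P_i$ form a smooth configuration, whose strata are the blow-ups of the $P_\alpha$. Near $Y(\R)$ we can write $\varphi^v=Du$, where $u$ is the vector of local equations of $Y$ and $D$ is an invertible matrix of $\mathcal C^\infty$ functions. Hence the pull-back of $\varphi^v$ is a $\mathcal C^\infty$ section of $\cO(-E)^{\oplus r}$ without zeros on $E(\R)$. It is transverse, with zero set $M^v_\bullet$.

To obtain (b), take a maximal $\alpha$ whose stratum is nonempty while all $M^v_\alpha$ are empty. This stratum misses the $i$-th subscheme for $i\notin\alpha$, and our sections do not vanish on it. Blow it up and take strict transforms. In local coordinates one sees that we get a smooth configuration in which the stratum $\alpha$ is empty and the other strata are strict transforms. The zero sets of the sections do not change. After finitely many such steps we reach $\cP_\bullet$.

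Finally, twist the pull-back of $\cO(-E)$ by the square of a sufficiently ample line bundle. It becomes very ample and is unchanged on $\cP(\R)$. We use it to embed $\cP$ in $\PP^N_\Z$.
\end{proof}

\section{A Bertini theorem at all primes}\label{sec:3}

\subsection{The linear family and its discriminant}
Let $\cP_\bullet\subset\PP^N_\Z$ be as in Theorem \ref{thm:universal}. From now on $\alpha$ and $\beta$ range over the nonempty strata, so that $c_\alpha\leq d$. Put $m:=N+1$ and $\cQ_\alpha:=\cP_\alpha\times\PP^m$, and use coordinates $x$ on $\PP^N$ and $y$ on $\PP^m$.

Fix $a\geq3$. For $k\geq1$, let $V_k$ be the $\Z$-module of tuples $f=(f_1,\dots,f_{r+m})$ of bihomogeneous forms in $(x,y)$, the first $r$ of bidegree $(a,2k)$ and the last $m$ of bidegree $(4,k)$. We also regard $V_k$ as an affine space over $\Z$. The factor $\PP^m$ will allow us to increase $k$ without creating new bad primes.

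A \emph{defect} of a tuple over a field is a pair $(\alpha,z)$, where $z$ is a geometric point of $\cQ_\alpha$ at which $f$ vanishes and the differentials of the $f_j|_{\cQ_\alpha}$ are dependent. A tuple without defects is \emph{transverse}. It then cuts out a smooth configuration of dimension $d$. A tuple over a field of characteristic $\neq2$ is \emph{nodal} if it has exactly one defect $(\alpha,z)$, and $z$ is an ordinary double point of its zero scheme in $\cQ_\alpha$. This means that the differential has corank one and the Hessian on its kernel is nondegenerate.

Let $\Delta_\alpha\subset V_k$ be the closed cone of tuples with a defect on the stratum $\alpha$, and put $\Delta:=\bigcup\Delta_\alpha$. The tuples of characteristic $\neq2$ that are neither transverse nor nodal form a constructible set. Let $\Sigma\subset\Delta$ be its closure.

\begin{lemma}\label{lem:codim}
Let $k\geq3$. Each $\Delta_{\alpha,\Q}$ is geometrically irreducible of codimension at least $1$, and $\Sigma_\Q$ has codimension at least $2$.
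\end{lemma}

\begin{proof}
Forms of bidegree at least $(3,3)$ generate the $2$-jets at any point and the $1$-jets at any two distinct points. Put $n:=\dim\cQ_{\alpha,\Q}\geq r+m$. The defective $1$-jets at a point form an irreducible variety of codimension $(r+m)+(n-r-m+1)=n+1$. So the pairs $(f,z)$ such that $(\alpha,z)$ is a defect of $f$ form a geometrically irreducible variety of dimension $\dim V_{k,\Q}-1$. This proves the first assertion.

The pairs for which $z$ is not an ordinary double point, or lies in a smaller stratum, form a proper closed subset of this variety. Finally, the same count shows that the tuples with defects at two distinct points have codimension at least $2$.
\end{proof}

\begin{theorem}\label{thm:bertini}
If $k$ is a sufficiently large power of $3$, then $V_k(\F_p)$ contains a transverse tuple for every prime $p$.
\end{theorem}

\subsection{One prime at a time}
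We use the closed point sieve and the decoupling of derivatives of Poonen \cite{Poo04}. Versions for complete intersections and for semiample divisors are in \cite{BK12} and \cite{EW15}. The main theorem of \cite{EW15} requires the fixed degree to be large in terms of $p$, which we cannot afford, so we give a proof.

Fix $p$ and put $\kappa:=\lfloor(k-1)/p\rfloor$. Call an irreducible closed subset $D\subset\A^m_{\F_p}$ \emph{large} if it has positive dimension or is a closed point of degree $>k/(m+1)$. The space of restrictions to $D$ of polynomials of degree $\leq j$ grows strictly with $j$ until it fills the coordinate ring. So, if $D$ is large, a uniformly random polynomial of degree $\leq\kappa$ has a given restriction to $D$ with probability at most $p^{-\min(\kappa+1,\,k/(m+1))}$.

\begin{lemma}\label{lem:high}
For each $k$, let $z=(z_1,\dots,z_s):\A^m\to\A^s$ be a random polynomial map over $\F_p$ of degree $\leq2k$. Assume that $z_i=w_i+g_i^p$, where $g_i$ is uniform among the polynomials of degree $\leq\kappa$ and is independent of $(w_i,z_1,\dots,z_{i-1})$. Let $\cB\subset\A^s$ be a fixed closed set of codimension $\geq l$. Then, with probability tending to $1$ as $k\to\infty$, every large irreducible closed subset of $z^{-1}(\cB)$ has codimension $\geq l$ in $\A^m$.
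\end{lemma}

\begin{proof}
We use induction on $s$. The cases $l\leq0$ and $s=0$ are trivial. Put $z':=(z_1,\dots,z_{s-1})$. Let $\cB'\subset\A^{s-1}$ be the closure of the projection of $\cB$, and let $\cB''$ be the closed set of points whose whole fibre lies in $\cB$. They have codimensions $\geq l-1$ and $\geq l$. We may assume that the conclusion holds for $z'$ and these two sets.

Let $D\subset z^{-1}(\cB)$ be large and of codimension $<l$. Then $D$ is an irreducible component of $z'^{-1}(\cB')$, and it is not contained in $z'^{-1}(\cB'')$. By B\'ezout's theorem there are $O(k^m)$ such components, and they are determined by $z'$.

At the generic point of $D$, one of the fixed equations of $\cB$ becomes a nonzero polynomial in the last variable. So, given $z'$ and $w_s$, the inclusion $D\subset z^{-1}(\cB)$ leaves $O(1)$ possibilities for $g_s^p|_D$, and hence for $g_s|_D$. The total probability is $O(k^mp^{-\min(\kappa+1,\,k/(m+1))})$, which tends to $0$.
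\end{proof}

\begin{lemma}\label{lem:oneprime}
For each prime $p$ and all large $k$, there is a transverse tuple in $V_k(\F_p)$.
\end{lemma}

\begin{proof}
Let $H$ be the $\F_p$-space of tuples of $r$ forms of degree $a$ and $m$ forms of degree $4$ in $x$. On a standard chart $\A^m\subset\PP^m$, a tuple $f$ is a polynomial map $\A^m\to H$. Its $1$-jet is a map $jf:\A^m\to H^{m+1}$. Whether $f$ has a defect over $y$ depends only on $jf(y)$. Let $\cB\subset H^{m+1}$ be the closed set of jets for which it does.

For each geometric point $x$ of $\cP_\alpha$, the space $H^{m+1}$ surjects onto the $1$-jets of tuples on $\cQ_\alpha$ at $(x,y)$. The count in the proof of Lemma \ref{lem:codim} shows that $\cB$ has codimension at least $m+1$. Moreover, $\cB$ misses some $\F_p$-point: if the last $m$ forms are $x_0^4,\dots,x_N^4$, there is no zero over $y$ at all.

Choose $f\in V_k(\F_p)$ uniformly at random, and call a closed point $y\in\PP^m$ \emph{bad} if $f$ has a defect over it. If $y$ has degree $e\leq k/(m+1)$, then $jf(y)$ is uniformly distributed, by \cite[Lemma 2.1]{Poo04}. So $y$ is bad with a probability $\beta_y<1$ which does not depend on $k$, and $\beta_y=O(p^{-(m+1)e})$. There are $O(p^{me})$ points of degree $e$. Hence $\sum\beta_y<\infty$ and $\pi:=\prod(1-\beta_y)>0$.

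Choose $e_0$ with $\sum_{\deg y>e_0}\beta_y<\pi/2$. For large $k$, the jets at the points of degree $\leq e_0$ are independent. So, with probability at least $\pi/2$, no point of degree $\leq k/(m+1)$ is bad.

It remains to exclude bad points of higher degree, in each chart. Each coordinate of $f$ in the monomial basis of $H$ has the same distribution as
\[
h+g_0^p+y_1g_1^p+\dots+y_mg_m^p,
\]
where $h$ is uniform of degree $\leq k$ or $\leq2k$, and the $g_j$ are independent and uniform of degree $\leq\kappa$. Its $j$-th partial derivative is $\partial_jh+g_j^p$. If we list all derivatives before all values, $jf$ satisfies the hypothesis of Lemma \ref{lem:high}. Taking $l=m+1$, we see that with probability tending to $1$ no point of degree $>k/(m+1)$ is bad.
\end{proof}

\subsection{All primes together}

\begin{proof}[Proof of Theorem \ref{thm:bertini}]
By Bertini's theorem over $\Q$, there is $g\in V_1$ whose restriction to $(\cP_\alpha\times\Lambda)_\Q$ is transverse to zero for every $\alpha$ and every coordinate subspace $\Lambda\subset\PP^m$. The same holds modulo every prime outside a finite set $S_0$, which we take to contain $3$.

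Let $k$ be a power of $3$, let $p\notin S_0$, and put
\[
f(x,y):=g(x,y_0^k,\dots,y_m^k)\in V_k(\F_p).
\]
Let $(x,y)$ be a geometric zero of $f$ on $\cQ_\alpha$, and let $\Lambda$ be the smallest coordinate subspace containing $y$. The $k$-th power map $\Lambda\to\Lambda$ is \'etale at $y$. So the differentials of the $f_j$ at $(x,y)$ are independent already on $\cP_\alpha\times\Lambda$. Thus $f$ is transverse.

The set $S_0$ does not depend on $k$. Lemma \ref{lem:oneprime} handles its finitely many primes once $k$ is large.
\end{proof}

\section{Nash-Tognoli theorem over $\Z$ \& everywhere good reduction}\label{sec:4}

\subsection{Real members of the family}
Assume (i) in the Main Theorem, and apply Theorem \ref{thm:universal}. Call a real tuple \emph{real-transverse} if it has no defect at a real point. Let $\Omega_v\subset V_k(\R)$ be the open cone of real-transverse tuples whose real zero set is diffeomorphic to $M^v_\bullet$. For each $\alpha$, choose a place $v(\alpha)$ with $M^{v(\alpha)}_\alpha\neq\varnothing$.

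An \emph{$\alpha$-path} is a path in $V_k(\R)$ which starts in $\Omega_{v(\alpha)}$, ends at a real-transverse tuple outside $\Omega_{v(\alpha)}$, and never has a real defect on a stratum $\beta\neq\alpha$. This is an open condition on the path. Every $\alpha$-path meets $\Delta_\alpha$.

\begin{lemma}\label{lem:paths}
If $a$ is odd and large, then for every odd $k$ all the $\Omega_v$ are nonempty and $\alpha$-paths exist for all $\alpha$.
\end{lemma}

\begin{proof}
We first construct paths of $\mathcal C^\infty$ sections. Let $\phi:=\phi^{v(\alpha)}$. Choose a zero of $\phi$ on $\cP_\alpha(\R)$ which lies on no $\cP_i$ with $i\notin\alpha$. Near it there are coordinates $(\phi_1,\dots,\phi_r,u,z)$, where $u=(u_i)_{i\in\alpha}$ and $u_i=(u_{i,1},\dots,u_{i,c_i})$ defines $\cP_i$. Replace the coordinate $\phi_1$ by $w:=\phi_1-\sum_{i\in\alpha}u_{i,1}$.

Choose a compactly supported function $h$ such that the zero set of $w+h(w,0,z)$ is transverse and consists of $\{w=0\}$ and a disjoint sphere. Let $\chi(u)$ be a cut-off function with $\chi(0)=1$. For $t\in[0,1]$ and small $\varepsilon>0$, replace the first component of $\phi$ by
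\[
w+\sum_{i\in\alpha}u_{i,1}+t\,\varepsilon\,\chi(u)\,h\big((w,\phi_2,\dots,\phi_r,z)/\varepsilon\big).
\]
If $\beta\subsetneq\alpha$ and $i\in\alpha\setminus\beta$, the derivative of this function with respect to $u_{i,1}$ is $1+O(\varepsilon)$. If $\beta\not\subset\alpha$, the stratum $\beta$ misses the chart. So the section stays transverse along every $\beta\neq\alpha$. At $t=1$ it is also transverse along $\alpha$, and that stratum of its zero set has gained a sphere.

Sections of $\cO(1)$ are odd functions on the inverse image of $\cP(\R)$ in the unit sphere. By the Weierstrass theorem, the sections $\phi^v$ and the above paths are $\mathcal C^1$-approximated by $r$-tuples $g$ of forms of any large odd degree $a$, and by paths of such tuples. To $g$ we associate
\[
\big(|y|^{2k}g(x),\ |x|^4|y|^{k-1}y_1,\ \dots,\ |x|^4|y|^{k-1}y_m\big)\in V_k(\R).
\]
Its real zeros and real defects are those of $g$, placed at $y=[1:0:\dots:0]$.
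\end{proof}

Fix $a$ as in Lemma \ref{lem:paths}, and then $k$ as in Theorem \ref{thm:bertini}. Put $\cO:=\cO_K$ and $V:=V_k\otimes\cO$. Over any algebraically closed field, the zero scheme of a tuple in $\cP\times\PP^m$ is connected. Indeed, it is cut out by $r+m$ ample divisors in an irreducible projective variety of dimension $d+r+m>r+m$.

\subsection{Models with at most one double point in each fibre}
The following argument is an elementary substitute for the sieve of Ekedahl \cite{Eke91}. It uses that the points of a congruence class of $V$ lying in a nonempty open cone of $V\otimes_\Z\R$ are Zariski dense in $V_K$.

\begin{proof}[Proof of \emph{(i)}$\Rightarrow$\emph{(iii)}]
Enlarge $S$ so that it contains the primes above $2$. By Theorem \ref{thm:bertini}, there is $f_0\in V$ which is transverse over $K$ and modulo each prime of $S$. Let $S'$ be the finite set of primes modulo which $f_0$ is not transverse.

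Choose $f_1\in V$ such that $f_1\in\Omega_v$ at each real place, $f_0+f_1$ is transverse modulo each prime of $S'$, and the line $t\mapsto f_0+tf_1$ does not meet $\Sigma_K$. The last condition excludes only a proper subvariety, by Lemma \ref{lem:codim}. The inverse image of $\Sigma$ in $\A^1_\cO$ then lies over a finite set $S''$ of primes.

Choose $t\in\cO$ congruent to $1$ modulo the primes of $S'$, and to $0$ modulo those of $(S\cup S'')\setminus S'$. Add to $t$ a large positive integer divisible by all these primes. Then $f:=f_0+tf_1$ is transverse over $K$ and lies in every $\Omega_v$. It is transverse modulo the primes of $S\cup S'\cup S''$, and it lies outside $\Sigma$ modulo all other primes.

Let $\cX_\bullet$ be the zero scheme of $f$ in $\cQ_\bullet\otimes\cO$. All its fibres have the expected dimension, so the equations form a regular sequence on each fibre and $\cX$ is flat. This proves (iii).
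\end{proof}

\subsection{Integral points with all real conjugates prescribed}
The next statement is of the Fekete-Szeg\H{o} type studied by Robinson, Cantor and Rumely; see \cite{Rum}. We give a direct proof, adapting the compact Picard group argument of Moret-Bailly \cite{MB89}. The endpoint hypothesis takes the role of his free place.

\begin{lemma}\label{lem:skolem}
Let $Z\subset\PP^1_\cO$ be a reduced closed subscheme, finite over $\cO$, whose generic fibre is a nonempty set of closed points $z_\alpha$. For each real place $v$, let $I_v\subset\PP^1(K_v)\setminus Z(K_v)$ be open and nonempty. Assume that for each $\alpha$ there are a real place $v$ and a point $\zeta_\alpha\in\PP^1(K_v)$ over $z_\alpha$ which is an endpoint of an interval contained in $I_v$. Then there is a binary form over $\cO$, of positive degree, which vanishes nowhere on $Z$ and has all its roots in $I_v$ at each real place $v$.
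\end{lemma}

\begin{proof}
Let $L_\alpha$ be the residue field of $z_\alpha$. Write $Z=\Spec R\sqcup Z_1$, where $R$ is an order in $L:=\prod L_\alpha$ and $Z_1$ is a finite set of closed points. The Picard group of $Z$ is finite. So, for a suitable even $h$, the bundle $\cO(h)|_Z$ has a nowhere vanishing section $\epsilon$ which is a square. Take $h$ at least twice the number of the $z_\alpha$, and so large that the module $\Lambda_j$ of binary forms over $\cO$ of degree $hj$ surjects onto $H^0(Z,\cO(hj))$ for all $j\geq1$.

The formula $\rho(A):=(A/\epsilon^j)|_{\Spec R}$ defines surjective linear maps
\[
\rho:\Lambda_j\otimes_\Z\R\to L\otimes_\Q\R,
\]
compatible with products. Let $L^+$ be the identity component of $(L\otimes_\Q\R)^\times$, and call $A$ \emph{positive} if $\rho(A)\in L^+$.

\emph{Step 1: units.} Each $\zeta_\alpha$ determines a real factor of $L_\alpha\otimes\R$. Let $D\subset L^+$ be the subgroup of elements equal to $1$ in all other factors. We write its elements as $\tau=(\tau_\alpha)$ with $\tau_\alpha>0$. Let $L^1\subset L^+$ be the subgroup of elements of norm $1$ in each $L_\alpha\otimes\R$, and put $U:=R^\times\cap L^+$. Then $L^+=L^1\times D$, and $L^1/U$ is compact and connected by Dirichlet's unit theorem. Hence:
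\begin{enumerate}
\item for every nonempty open $O\subset L^+$ there is $j$ with $O^jDU=L^+$;
\item there are $\lambda_n\to+\infty$, elements $\delta_n\in D$ with all $\delta_{n,\alpha}\to0$, and $u_n\in U$, such that $\lambda_n\delta_nu_n^{-1}\to1$.
\end{enumerate}
For (1), the powers of a nonempty open subset of a compact connected group eventually fill it. For (2), put $\delta(\lambda):=(\lambda^{-[L_\alpha:\Q]})_\alpha$. Then $\lambda\mapsto\lambda\delta(\lambda)$ is a one-parameter subgroup of $L^1$, and it is recurrent in $L^1/U$.

\emph{Step 2: real forms.} Choose pairwise disjoint open intervals $J_v,J_v',J_v''\subset I_v$ and, disjoint from them and from each other, intervals $J_\alpha$ with endpoint $\zeta_\alpha$ in the appropriate $I_v$. Suppose that a form has, at each real place, all its roots in these intervals, an even number in each. Then it has constant sign outside them. If it does not vanish on $Z$ at the complex places, it is therefore positive after changes of sign.

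For $\tau\in D$ with small coordinates, choose a positive form $A_\tau$ of degree $h$ with simple roots at the real places, as follows. It has two roots in each $J_\alpha$, one fixed and one at distance $\tau_\alpha$ from $\zeta_\alpha$. Its other roots are fixed in the $J_v''$, and its components at the complex places are fixed. We normalize it so that $A_\tau\to A_0$ as $\tau\to0$, where $A_0$ has simple roots at the real places. Then $\rho(A_\tau)\tau^{-1}$ tends to some $\mu\in L^+$.

Fix a positive form $B'$ of degree $h$ with simple roots in the $J_v'$. The positive forms of degree $h$ with simple roots in the $J_v$ have open image under $\rho$. By (1), there are a product $B$ of such forms, $\sigma\in D$ and $u\in U$ with
\[
\mu\,\sigma\,\rho(B)\,\rho(B')=u.
\]
Since $\rho$ is open, we may perturb $B$ so that its roots become simple, and restore this equation by perturbing $B'$.

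By (2), $\lambda_n\rho(A_{\sigma\delta_n}BB')/(uu_n)\to1$. Using again that $\rho$ is open, we find $B_n'\to B'$ such that $C_n:=A_{\sigma\delta_n}BB_n'$ satisfies $\rho(\lambda_nC_n)=uu_n$. The forms $C_n$ have a fixed degree $hj$, and they tend to $C:=A_0BB'$.

\emph{Step 3: integral forms.} Consider the forms $P\in\Lambda_j$ with $P/\epsilon^j=uu_n$ on $\Spec R$ and $P/\epsilon^j=1$ on $Z_1$. They vanish nowhere on $Z$. They form a coset of a full lattice in $\ker\rho$, and this lattice does not depend on $n$. So one of them, $P_n$, lies within a bounded distance of $\lambda_nC_n$. Hence $P_n/\lambda_n\to C$.

At each real place, $C$ has simple real roots, all in $I_v$ except the $\zeta_\alpha$. So for large $n$ the roots of $P_n$ are real and lie in $I_v$, except perhaps one root near each $\zeta_\alpha$. The forms $P_n/\lambda_n$ and $C_n$ take the same nonzero value at $\zeta_\alpha$. Both tend to $C$, which is strictly monotone near $\zeta_\alpha$ in an affine coordinate. So their roots near $\zeta_\alpha$ lie on the same side of it, that is, in $J_\alpha$.
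\end{proof}

\subsection{Models with everywhere good reduction}
We use Hilbert's irreducibility theorem in the following form, due to Cohen \cite{Coh81}; see also \cite[\S3.4]{Ser92}. \textit{If a polynomial in $K[X_1,\dots,X_n,s]$ is irreducible and has positive degree in $s$, then the points of $\cO^n$ at which it specializes to a reducible polynomial in $s$ have density zero.}

\begin{proof}[Proof of \emph{(i)}$\Rightarrow$\emph{(iv)}]
Fix disjoint compact intervals $E_\alpha\subset\R\setminus\{0\}$. Let $\mathcal C_v$ be the set of binary forms $\Phi(s,t)$ of degree $e$, with coefficients in $V_k(\R)$, such that $\Phi(0,1)\in\Omega_v$ and $\Phi(\cdot,1)|_{E_\alpha}$ is an $\alpha$-path whenever $v(\alpha)=v$. This is an open cone. By Lemma \ref{lem:paths} and the Weierstrass theorem, for large $e$ each $\mathcal C_v$ contains a form divisible by $t$.

Every curve in $\mathcal C_{v(\alpha)}$ meets $\Delta_\alpha$, so $\Delta_{\alpha,\Q}$ is a hypersurface. By Lemma \ref{lem:codim} it is defined by an absolutely irreducible form $D_\alpha$.

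Fix $f_0\in V$ transverse over $K$. Consider $\Phi:=f_0s^e+t\Psi$, where $\Psi$ runs over the binary forms of degree $e-1$ with coefficients in $V$. We impose four conditions.
\begin{enumerate}
\item $\Phi\in\mathcal C_v$ at every real place.
\item $\Phi(0,1)$ is transverse modulo each prime modulo which $f_0$ is not.
\item The curve $\Phi$ does not meet $\Sigma_K$.
\item Each polynomial $D_\alpha(\Phi(s,1))$ is irreducible over $K$.
\end{enumerate}
Condition (1) holds for all large $\Psi$ in some open cone. Condition (2) consists of finitely many congruences, which are solvable by Theorem \ref{thm:bertini}. So (1) and (2) hold on a set of positive lower density. Condition (3) fails only on a proper subvariety, by Lemma \ref{lem:codim}. Finally, $D_\alpha(\Phi(s,1))$ is irreducible as a polynomial in $s$ and the coefficients of $\Psi$, since we may take $\Phi(s,1)$ as a variable in place of $\Psi(0,1)$. So (4) fails only on a set of density zero. Choose $\Phi$ satisfying all four conditions.

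Let $Z:=\{[s:t]\in\PP^1_\cO\mid\Phi(s,t)\in\Delta\}$, with its reduced structure. By (2) it contains no fibre, so it is finite over $\cO$. By (3) and (4), its generic fibre consists of one closed point $z_\alpha$ for each $\alpha$, and these points are distinct.

Put $I_v:=\{[s:t]\in\PP^1(K_v)\mid\Phi(s,t)\in\Omega_v\}$. By (3), at a point of $Z(K_v)$ the tuple has a single defect, which must then be real. So $I_v$ is disjoint from $Z(K_v)$. At the place $v(\alpha)$, let $\zeta_\alpha$ be the first point of $E_\alpha$ at which $\Phi$ is not real-transverse. It lies over $z_\alpha$, and it is an endpoint of an interval in $I_{v(\alpha)}$.

Let $P$ be the form given by Lemma \ref{lem:skolem}, and let $F$ be the residue field of a closed point of $\{P=0\}\subset\PP^1_K$. Every real place of $K$ splits completely in $F$. This point extends to a morphism $\Spec\cO_F\to\{P=0\}\subset\PP^1_\cO\setminus Z$. Over $\PP^1_\cO\setminus Z$, the equations $\Phi=0$ define a smooth projective configuration. Its pull-back to $\cO_F$ satisfies (iv), because each place above $v$ maps into $I_v$.
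\end{proof}

The Main Theorem is proved.

\subsection{Consequences and sharpness}

\begin{corollary}\label{cor:regular}
Let $M$ be a nonempty closed manifold of positive dimension, and let $S$ be a finite set of primes. Then $M$ is diffeomorphic to the real locus of a regular, flat, projective $\Z$-scheme which has geometrically connected generic fibre and is smooth over $S$.
\end{corollary}

\begin{proof}
Take $\cX$ as in (iii), with $2\in S$. A double point in the fibre over $p$ is rational, because it is unique. By the Morse lemma, the completed local ring there is $\Z_p[[u_0,\dots,u_d]]/(q(u)-b)$, with $q$ a nondegenerate quadratic form. We have $b\neq0$ because the generic fibre is smooth. Let $n$ be the valuation of $b$. If $n=1$, the point is regular.

If $n\geq2$, blow it up. In the chart $u=pu'$ the equation becomes $q(u')=b/p^2$. The remaining points of the exceptional divisor lie in charts $u=u_iu'$, $p=u_iw$, and have $u_i=w=0$. There the equation is $q(u')=(\text{unit})\cdot u_i^{n-2}w^n$. These points are regular, since the quadric $q=0$ is smooth. We conclude by induction on $n$.
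\end{proof}

\begin{remark}
The theorem also applies to noncompact sets. By resolution of singularities, a nonsingular real algebraic set with nonsingular algebraic subsets in general position is obtained from a closed configuration by deleting some of its hypersurfaces; see \cite[\S4]{Sav}. Apply (iii) or (iv) with $K=\Q$, and delete the corresponding divisors. In the second case we get a model over the integers of a totally real field which is the complement of a relative normal crossings divisor in a smooth projective scheme.
\end{remark}

The double points in (iii) and the extension in (iv) cannot be dispensed with.

\begin{proposition}\label{prop:sphere}
The sphere $\mathbb S^2$ is not the real locus of a smooth projective $\Z$-scheme.
\end{proposition}

\begin{proof}
Suppose that it is, and let $\cX$ be the connected component containing the real points. As $\Spec\Z$ is simply connected, $X:=\cX_\Q$ is a geometrically connected surface. By \cite{Abr90,Fon93}, a smooth proper variety over $\Q$ with everywhere good reduction has $H^j(X,\Omega^i)=0$ for $i\neq j$ and $i+j\leq3$. So $b_1=b_3=0$, and $H^2(X(\C),\Q)$ is spanned by divisor classes.

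The Galois action on these classes has finite image. It is unramified at every prime by smooth proper base change, so it is trivial. Hence complex conjugation acts as $-1$ on $H^2(X(\C),\Q)$. The Lefschetz formula gives $\chi(X(\R))=2-b_2\leq1$, whereas $\chi(\mathbb S^2)=2$.
\end{proof}

\begin{thebibliography}{AK81b}
\scriptsize
\bibitem[Abr90]{Abr90} V. Abrashkin, \emph{Modular representations of the Galois group of a local field, and a generalization of the Shafarevich conjecture}, Math. USSR Izv. 35 (1990).
\bibitem[AK81a]{AK81a} S. Akbulut, H. King, \emph{A relative Nash theorem}, Trans. Amer. Math. Soc. 267 (1981).
\bibitem[AK81b]{AK81b} S. Akbulut, H. King, \emph{All knots are algebraic}, Comment. Math. Helv. 56 (1981).
\bibitem[BT92]{BT92} E. Ballico, A. Tognoli, \emph{Algebraic models defined over $\Q$ of differential manifolds}, Geom. Dedicata 42 (1992).
\bibitem[Ban]{Ban} J. Banecki, \emph{Optimal embedding dimension in the Nash-Tognoli theorem}, arXiv:2605.22928.
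\bibitem[Ben24]{Ben24} O. Benoist, \emph{On the subvarieties with nonsingular real loci of a real algebraic variety}, Geom. Topol. 28 (2024).
\bibitem[BH61]{BH61} A. Borel, A. Haefliger, \emph{La classe d'homologie fondamentale d'un espace analytique}, Bull. Soc. Math. France 89 (1961).
\bibitem[BK12]{BK12} A. Bucur, K. Kedlaya, \emph{The probability that a complete intersection is smooth}, J. Th\'eor. Nombres Bordeaux 24 (2012).
\bibitem[Cha]{Cha} F. Charles, \emph{Arithmetic ampleness and an arithmetic Bertini theorem}, arXiv:1703.02481.
\bibitem[Coh81]{Coh81} S. D. Cohen, \emph{The distribution of Galois groups and Hilbert's irreducibility theorem}, Proc. London Math. Soc. 43 (1981).
\bibitem[CF64]{CF64} P. E. Conner, E. E. Floyd, \emph{Differentiable periodic maps}, Springer, 1964.
\bibitem[Eke91]{Eke91} T. Ekedahl, \emph{An infinite version of the Chinese remainder theorem}, Comment. Math. Univ. St. Paul. 40 (1991).
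\bibitem[EW15]{EW15} D. Erman, M. M. Wood, \emph{Semiample Bertini theorems over finite fields}, Duke Math. J. 164 (2015).
\bibitem[FG]{FG} J. F. Fernando, R. Ghiloni, \emph{Subfield-algebraic geometry}, arXiv:2512.08975.
\bibitem[Fon93]{Fon93} J.-M. Fontaine, \emph{Sch\'emas propres et lisses sur $\Z$}, Proc. Indo-French Conference on Geometry (Bombay, 1989), Hindustan Book Agency, 1993.
\bibitem[GS]{GS} R. Ghiloni, E. Savi, \emph{The Nash-Tognoli theorem over the rationals and its version for isolated singularities}, arXiv:2302.04142.
\bibitem[Mil65]{Mil65} J. Milnor, \emph{On the Stiefel-Whitney numbers of complex manifolds and of spin manifolds}, Topology 3 (1965).
\bibitem[MB89]{MB89} L. Moret-Bailly, \emph{Groupes de Picard et probl\`emes de Skolem II}, Ann. Sci. \'Ecole Norm. Sup. 22 (1989).
\bibitem[Nas52]{Nas52} J. Nash, \emph{Real algebraic manifolds}, Ann. of Math. 56 (1952).
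\bibitem[PR20]{PR20} A. Parusi\'nski, G. Rond, \emph{Algebraic varieties are homeomorphic to varieties defined over number fields}, Comment. Math. Helv. 95 (2020).
\bibitem[Poo04]{Poo04} B. Poonen, \emph{Bertini theorems over finite fields}, Ann. of Math. 160 (2004).
\bibitem[Rum]{Rum} R. Rumely, \emph{The Fekete-Szeg\"o theorem with local rationality conditions on algebraic curves}, arXiv:1203.1213.
\bibitem[Sav]{Sav} E. Savi, \emph{A relative Nash-Tognoli theorem over $\Q$ and application to the $\Q$-algebraicity problem}, arXiv:2302.04673.
\bibitem[Ser64]{Ser64} J.-P. Serre, \emph{Exemples de vari\'et\'es projectives conjugu\'ees non hom\'eomorphes}, C. R. Acad. Sci. Paris 258 (1964).
\bibitem[Ser92]{Ser92} J.-P. Serre, \emph{Topics in Galois theory}, Jones and Bartlett, 1992.
\bibitem[Tog73]{Tog73} A. Tognoli, \emph{Su una congettura di Nash}, Ann. Scuola Norm. Sup. Pisa 27 (1973).
\bibitem[Wan]{Wan} X. Wang, \emph{On the Bertini regularity theorem for arithmetic varieties}, arXiv:2002.11179.
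\end{thebibliography}

\end{document}
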